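\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\erf}{erf}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\begin{center}
{\large\bf Phase separation to all orders and interface thickness\\
in the two-dimensional Potts model and percolation}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
We consider the interface of the $q$-state Potts model on a strip of width $R$, in the scaling limit below criticality. The magnetization and cluster density profiles are determined to all orders in the large $R$ expansion, for every real $0<q\leq 4$ and with no free parameters. For this purpose we solve for generic $q$ the equations for the two-kink form factor of the spin field, previously solved only at integer $q$, and compute the amplitude for the emission of a kink at a change of boundary condition. The branching coefficient of the interface, known so far for $q=3,4$, is obtained as a simple integral for all $q$. For random percolation the universal constant left undetermined by Delfino and Viti is $\gamma=5/(6\sqrt3)-1/\pi$.
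\end{abstract}

\section{Introduction}
The interface between two coexisting phases of a planar ferromagnet has structure on two scales. When pinned at two points a distance $R$ apart it wanders over distances of order $\sqrt{R\xi}$, while its own thickness is of the order of the correlation length $\xi$. The wandering is well understood. It follows from the lattice solution for the Ising model \cite{AR}, and for the Potts model it is described rigorously by Ornstein-Zernike theory \cite{CIV}, recently extended to the near-critical regime \cite{DM}. The internal structure, which distinguishes one universality class from another, appears only in the corrections to this leading behavior.

Delfino and Viti \cite{DV} showed how to obtain both effects from field theory. They derived the error function profile of the magnetization for a generic model, together with a correction of order $R^{-1/2}$ due to branching. They computed the coefficient of this correction for the Potts model with $q=3,4$, while the corresponding constant $\gamma$ of percolation remained unknown. The theory was then extended to intermediate phases \cite{DS14} and to correlation functions \cite{DS16,S21}, and was compared with simulations \cite{DSS,ST}. A term of order $1/R$ was considered in \cite{S21,ST} and evaluated for the Ising model.

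To go further in the Potts model one needs two functions. The first is the two-kink form factor of the spin field. Delfino and Cardy \cite{DC} reduced it to a functional equation which they solved for $q=2,3,4$. The case $q=1$ was solved in \cite{DVC} through a coincidence, special to that value, with an equation satisfied by Lukyanov's sine-Gordon form factors \cite{Lukyanov}; the formula given there holds for real rapidities, which is not the region relevant for the interface. The second function is the amplitude for the emission of a kink at the point where the boundary condition changes. To our knowledge neither function was known for generic $q$, and the second was known only for $q=2$.

In this paper we determine both functions for $0<q\leq4$, and show that they are the only admissible solutions of their equations. This gives the profile up to terms exponentially small in $R/\xi$, see (\ref{main}) below. In particular, with
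\be
\sqrt q=2\sin\frac{\pi\lambda}{3}\,,\qquad 0<\lambda\leq\frac32\,,
\ee
the branching correction is governed by
\be
\gamma(q)=\frac{6\lambda}{\pi}\int_0^\infty ds\,\frac{\cosh s\,\tanh\lambda s}{\sinh 3s}\,.
\label{gamma}
\ee
This number is the effective thickness of the gap between the two boundary clusters, in units of the inverse surface tension.

The results are exact in the usual sense of integrable field theory, and are not theorems about the lattice model. We take as input the expansion over particle states used in \cite{DV}, the scattering amplitudes of \cite{CZ,Chim}, and the standard form factor equations and growth conditions, all continued to real $q$ as in \cite{DC,DVC}. Each is stated where it is used.

Section~2 contains the model independent part of the analysis, and section~3 the determination of the two Potts amplitudes. These are combined in section~4 to give the profile and the coefficients which describe the interface. Section~5 treats percolation and the cases $q=2,3,4$.

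\section{Field theoretical results to all orders}
We follow the conventions of \cite{DV}. The system occupies the strip $|y|<R/2$, with boundary spins equal to $a$ for $x<0$ and to $b$ for $x>0$. The two vacua are connected by a kink $K_{ab}(\theta)$ with rapidity $\theta$ and mass $m$, equal to the surface tension, and we set $r=mR$. The kink is emitted and absorbed at the points $(0,\mp R/2)$ with an amplitude $f(\theta)$. We consider phases which play a symmetric role, with $f$ real and even, and normalize it as
\be
f(\theta)=1+f_2\,\theta^2+O(\theta^4)\,.
\ee
The spin field enters through the form factor $F^\sigma_{aba}(\theta_1-\theta_2)=\la\Omega_a|\sigma(0,0)|K_{ab}(\theta_1)K_{ba}(\theta_2)\ra$, which has a simple pole with \cite{DC}
\be
\text{Res}_{\theta=i\pi}F^\sigma_{aba}(\theta)=i\Delta\,,\qquad \Delta\equiv\la\sigma\ra_a-\la\sigma\ra_b\,.
\label{res}
\ee
For a function $G(\theta)$ let us define
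\begin{align}
{\cal I}[G]&=\frac1Z\int\frac{d\theta_1d\theta_2}{(2\pi)^2}\,f(\theta_1)f(\theta_2)\,G(\theta_1-\theta_2)\,
e^{-m(\frac R2-y)\cosh\theta_1-m(\frac R2+y)\cosh\theta_2+imx(\sinh\theta_1-\sinh\theta_2)},\nonumber\\
Z&=\int\frac{d\theta}{2\pi}\,f(\theta)^2\,e^{-r\cosh\theta}\,.
\label{I}
\end{align}
The expansion over particle states then gives \cite{DV,DS14}
\be
\la\sigma(x,y)\ra_{ab}\simeq\la\sigma\ra_a+{\cal I}\left[F^\sigma_{aba}(\theta+i\pi-i0)\right].
\label{onekink}
\ee
Here and below $|y|\leq(\frac12-\delta)R$ for a fixed $\delta>0$, and $\simeq$ indicates the omission of heavier states. These have to propagate over a distance at least $\delta R$ and are exponentially suppressed, so that (\ref{onekink}) contains all the powers of $1/r$.

To organize these powers we split the form factor into its odd and even parts,
\be
F^\sigma_{aba}(\theta+i\pi)=\frac i2\coth\frac\theta2\,{\cal A}(\theta)+{\cal B}(\theta)\,.
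\label{split}
\ee
The functions ${\cal A}$ and ${\cal B}$ are even and regular at the origin, where they can be expanded as
\be
{\cal A}=\sum_{n\geq0}\alpha_nk^{2n}\,,\qquad{\cal B}=\sum_{n\geq0}\beta_nk^{2n}\,,\qquad k\equiv2\sinh\frac\theta2\,,\qquad\alpha_0=\Delta\,.
\label{taylor}
\ee
The terms with $n=0$ involve the two functions
\be
\rho(x,y)=m\,{\cal I}[1]\,,\qquad J(x,y)=-{\cal I}\Bigl[\frac i2\coth\frac{\theta-i0}{2}\Bigr]\,.
\ee
The prescription for the pole makes $J$ vanish as $x\to-\infty$. Since
\[
(\sinh\theta_1-\sinh\theta_2)\coth\frac{\theta_1-\theta_2}{2}=\cosh\theta_1+\cosh\theta_2\,,
\]
the derivative $j=\partial_xJ$ is given by (\ref{I}) with $G$ replaced by $\frac m2(\cosh\theta_1+\cosh\theta_2)$. Integration over $x$ produces $2\pi\delta(\theta_1-\theta_2)/(m\cosh\theta_1)$, so that $\int dx\,j=1$ for all $y$ and $R$.

The Laplacian multiplies the exponential in (\ref{I}) by $m^2[2-2\cosh(\theta_1-\theta_2)]$, which means that $\nabla^2{\cal I}[G]=-m^2{\cal I}[k^2G]$. It follows that, for any $N\geq1$,
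\be
\la\sigma(x,y)\ra_{ab}\simeq\la\sigma\ra_a+\sum_{n=0}^{N-1}\Bigl(-\frac{\nabla^2}{m^2}\Bigr)^{n}\Bigl[-\alpha_nJ(x,y)+\frac{\beta_n}{m}\rho(x,y)\Bigr]+O(r^{-N})\,.
\label{gradient}
\ee
To estimate the remainder we use that $f$ and $F^\sigma_{aba}$ grow at most exponentially. Truncating (\ref{taylor}) then leaves in (\ref{split}) an error bounded by $C|\theta|^{2N-1}e^{C|\theta|}$ on the real axis. The exponential in (\ref{I}) is at most $e^{-r-\delta r(\theta_1^2+\theta_2^2)/2}$ in modulus, and $Z\sim e^{-r}/\sqrt{2\pi r}$. Rescaling the rapidities by $\sqrt r$ gives $O(r^{-N})$, uniformly in $x$.

Equation (\ref{gradient}) is the analogue of the familiar description of an extended particle by vector and scalar form factors. The functions $j$ and $\rho$ are the current and the density of a pointlike relativistic particle, and contain all the dependence on the boundary. The numbers $\alpha_n$ and $\beta_n$ are bulk quantities which describe the structure of the interface.

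Let us work out the first terms at $y=0$. We set $\sinh\theta_{1,2}=p\pm\kappa/2$ and $e_i=\cosh\theta_i$. The Fourier transforms $\int dx\,e^{-im\kappa x}(\cdots)$ of $j$ and $\rho$ are
\be
\{\hat\jmath,\hat\rho\}=\frac1Z\int\frac{dp}{2\pi}\,\frac{f(\theta_1)f(\theta_2)}{e_1e_2}\,\Bigl\{\frac{e_1+e_2}{2},1\Bigr\}\,e^{-r(e_1+e_2)/2}\,.
\ee
Both $p$ and $\kappa$ are of order $r^{-1/2}$, and we have
\begin{align*}
\frac{e_1+e_2}{2}&=1+\frac{p^2}{2}+\frac{\kappa^2}{8}-\frac{p^4}{8}-\frac{3p^2\kappa^2}{16}-\frac{\kappa^4}{128}+\ldots\,,\\
\frac{f(\theta_1)f(\theta_2)}{e_1e_2}&=1+\Bigl(f_2-\frac12\Bigr)\Bigl(2p^2+\frac{\kappa^2}{2}\Bigr)+\ldots\,.
\end{align*}
Integrating over $p$ and using $\hat\jmath(0)=1$ we find, up to relative order $r^{-2}$,
\begin{align}
\hat\jmath&=e^{-r\kappa^2/8}\Bigl[1+\Bigl(\frac{f_2}{2}+\frac1{16}\Bigr)\kappa^2+\frac{r\kappa^4}{128}\Bigr]\,,\label{jhat}\\
\hat\rho&=e^{-r\kappa^2/8}\Bigl[1-\frac1{2r}+\Bigl(\frac{f_2}{2}-\frac1{16}\Bigr)\kappa^2+\frac{r\kappa^4}{128}\Bigr]\,.
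\end{align}
In the terms with $n=1$ we can replace $k^2=\kappa^2-(e_1-e_2)^2$ by $\kappa^2$. Transforming back, with $\chi=x\sqrt{2m/R}$, we obtain
\begin{align}
\la\sigma(x,0)\ra_{ab}={}&\frac{\la\sigma\ra_a+\la\sigma\ra_b}{2}-\frac\Delta2\erf\chi+\beta_0\sqrt{\frac{2}{\pi r}}\,e^{-\chi^2}\nonumber\\
&-\frac{e^{-\chi^2}}{\sqrt\pi\,r}\Bigl[4\alpha_1\chi+\Delta\Bigl(2f_2+\frac58\Bigr)\chi-\frac\Delta4\chi^3\Bigr]\nonumber\\
&+\sqrt{\frac{2}{\pi r^3}}\,e^{-\chi^2}\Bigl[(4\beta_1+2f_2\beta_0)(1-2\chi^2)+\beta_0\Bigl(\frac{\chi^4}{2}-\chi^2-\frac38\Bigr)\Bigr]+O(r^{-2})\,.
\label{explicit}
\end{align}
The first line is the result of \cite{DV}.

\section{Bulk and boundary form factors}
We now turn to the Potts model, whose spin field has components $\sigma_c=\delta_{s,c}-1/q$. In a pure phase $\la\sigma_c\ra_a=(\delta_{ca}-1/q)P$, where $P$ is the probability that a site belongs to the infinite Fortuin-Kasteleyn (FK) cluster \cite{FK}.

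\vspace{.2cm}
\noindent
{\bf Equations for the spin field.} A neutral pair $K_{ab}K_{ba}$ scatters into itself with amplitude $S_3$, and into $K_{ad}K_{da}$, $d\neq a,b$, with amplitude $S_2$. In terms of $S\equiv S_3-S_2$ and $\Lambda\equiv S_3+(q-2)S_2$, the amplitudes of \cite{CZ} read (see eqs.~(2.23), (2.24) and (3.8)--(3.10) of \cite{DC})
\be
S(\theta)=-\exp\int_0^\infty\frac{dt}{t}\,g(t)\sinh\frac{t\theta}{i\pi}\,,\qquad
g(t)=\frac{2\sinh\frac t3\,\cosh\bigl(\frac{t}{2\lambda}-\frac t6\bigr)}{\sinh\frac{t}{2\lambda}\,\cosh\frac t2}\,,
\ee
\be
\frac{\Lambda}{S}=-\frac{\sinh\lambda(\theta+i\pi)}{\sinh\lambda(\theta-i\pi)}\,,\qquad
\frac{S_2}{S}=\frac{2\cos\frac{\pi\lambda}{3}\,\sinh\lambda\theta}{\sinh\lambda(\theta-i\pi)}\,.
\label{ratios}
\ee
The form factor satisfies \cite{DC}
\be
F_{aba}(\theta)=S_3(\theta)F_{aba}(-\theta)+S_2(\theta)\sum_{d\neq a,b}F_{ada}(-\theta)\,,\qquad F_{aba}(\theta+2i\pi)=F_{bab}(-\theta)\,.
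\label{watson}
\ee
Permutational symmetry and $\sum_c\sigma_c=0$ allow us to write
\be
F^{\sigma_c}_{aba}(\theta)=\la\sigma_c\ra_a\,U(\theta)+\la\sigma_c\ra_b\,V(\theta)\,,
\label{UV}
\ee
and the continuation to real $q$ consists in treating the two color structures as independent. Since $\sum_{d\neq a,b}\la\sigma_c\ra_d=-\la\sigma_c\ra_a-\la\sigma_c\ra_b$, the equations (\ref{watson}) become
\be
V(\theta)=S(\theta)V(-\theta)\,,\quad U(\theta)=\Lambda(\theta)U(-\theta)-S_2(\theta)V(-\theta)\,,\quad U(\theta)=V(2i\pi-\theta)\,.
\label{UVeq}
\ee
In the strip $0\leq\im\theta\leq\pi$ the only singularities are the pole (\ref{res}) and, for $q>3$, a simple pole at $i\pi(1-1/\lambda)$ due to a neutral bound state. The residue at the latter is proportional to $\la\sigma_c\ra_a$ \cite{DC}, so that this pole belongs to $U$ only. Finally, a form factor grows at most as $e^{X|\re\theta|}$, with $X$ half the scaling dimension of the field \cite{DMu}. The dimension of the Potts spin is below $1/7$, and we will only use $X<1/2$.

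We introduce the even function
\be
E(\theta)=\exp\int_0^\infty\frac{dt}{t}\,\frac{g(t)}{\sinh t}\,\sin^2\frac{t\theta}{2\pi}\,.
\label{E}
\ee
Since $g(t)=O(e^{-t/3})$, it is analytic and non-zero for $|\im\theta|<4\pi/3$, and since $g(0)=4\lambda/3$, it grows as $e^{\lambda|\re\theta|/3}$. The identity
\be
\sin^2\frac{t(\theta-i\pi\nu)}{2\pi}-\sin^2\frac{t(\theta+i\pi\nu)}{2\pi}=\sinh\nu t\,\sinh\frac{t\theta}{i\pi}
\label{sinid}
\ee
gives, in the standard way \cite{KW}, $E(\theta-i\pi)=-S(\theta)E(\theta+i\pi)$. If we write
\be
V(\theta)=-\frac i2\tanh\frac\theta2\,E(\theta-i\pi)\,\Phi(\theta)\,,
\label{V}
\ee
the first of (\ref{UVeq}) says that $\Phi$ is even, and (\ref{res}) that $\Phi(i\pi)=1$. The other two equations give $S\,\Phi(\theta-2i\pi)-\Lambda\,\Phi(\theta+2i\pi)=S_2\,\Phi(\theta)$, namely
\be
\sinh\lambda(\theta+i\pi)\,\Phi(\theta+2i\pi)+\sinh\lambda(\theta-i\pi)\,\Phi(\theta-2i\pi)=2\cos\frac{\pi\lambda}{3}\,\sinh\lambda\theta\,\Phi(\theta)\,.
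\label{diff}
\ee
The equations (\ref{UVeq}) imply $V(0)=0$ and, for $\lambda\neq1$, $V(2i\pi)=U(0)=0$, which accounts for the zeros of the hyperbolic tangent in (\ref{V}). Hence we look for an even solution of (\ref{diff}) with $\Phi(i\pi)=1$ such that, in the strip $|\im\theta|\leq2\pi$,
\begin{itemize}
\item[i)] it is analytic, except at most for simple poles at $\pm i\pi(1+1/\lambda)$;
\item[ii)] it is $O(e^{(X-\lambda/3)|\re\theta|})$ at infinity, for some $X<1/2$.
\end{itemize}

\vspace{.2cm}
\noindent
{\bf Solution.} Equation (\ref{diff}) is an eigenvalue equation for the two-body relativistic Calogero-Moser operator, whose eigenfunction is the relativistic conical function of Ruijsenaars\footnote{In the notation of \cite{Ruijsenaars} the operator is $A_+(b;\theta)$, with $a_+=\pi/\lambda$, $a_-=2\pi$, $b=\pi$ and spectral variable $y=i\pi/3$. The function $W$ below is, up to normalization, a ratio of two hyperbolic gamma functions.} \cite{Ruijsenaars}. The form of the integral which follows and its verification through a kernel identity come from that theory; we give the details for the case at hand. Let
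\be
W(z)=\exp\int_0^\infty\frac{dt}{t}\,\frac{\cos zt-\cosh\frac{\pi t}{2}}{2\cosh\frac{\pi t}{2}\,\sinh\frac{\pi t}{2\lambda}}\,,\qquad|\im z|<s_0\equiv\frac\pi2\Bigl(1+\frac1\lambda\Bigr)\,.
\label{W}
\ee
We claim that the solution is
\be
\Phi(\theta)=\frac{\sqrt3\,\lambda}{2\pi}\int_{-\infty}^\infty dz\,\cosh\frac{\lambda z}{3}\;W\Bigl(z+\frac\theta2\Bigr)W\Bigl(z-\frac\theta2\Bigr)\,.
\label{Phi}
\ee

The function $W$ is even, and from $\int_0^\infty dt\,\sin zt/\sinh\frac{\pi t}{2\lambda}=\lambda\tanh\lambda z$ it satisfies
\be
W(z+i\pi/2)\,W(z-i\pi/2)=\frac{1}{\cosh\lambda z}\,.
\label{Weq}
\ee
This continues $W$ to a meromorphic function with all its zeros and poles on the imaginary axis. The poles closest to the origin are simple and located at $\pm is_0$, and the others are farther by at least $\min(\pi/\lambda,2\pi)$. In any horizontal strip, away from zeros and poles, $|W(z)|e^{\lambda|\re z|/2}$ stays between two positive constants. This follows from the behavior of the integrand of (\ref{W}) at small $t$, together with (\ref{Weq}).

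The integral (\ref{Phi}) is then even and analytic for $|\im\theta|<2s_0$. It equals $1$ at $\theta=i\pi$, by (\ref{Weq}) and
\be
\int_{-\infty}^\infty ds\,\frac{\cosh\nu s}{\cosh s}=\frac{\pi}{\cos\frac{\pi\nu}{2}}\,.
\label{sech}
\ee
For larger $|\im\theta|$ it is continued by deforming the contour, and is singular only when this is pinched between poles of the two factors. The first pinch gives simple poles at $\pm2is_0$. The next requires $|\im\theta|\geq7\pi/3$, so that i) holds. For $\re\theta\geq1$ we can use the contour which comes horizontally from the left to $-\theta/2$, goes straight to $\theta/2$, and leaves horizontally to the right. Along it the integrand is bounded by a constant times
\be
\exp\Bigl[\frac\lambda3|\re z|-\lambda\max\Bigl(|\re z|,\frac{|\re\theta|}{2}\Bigr)\Bigr]\,,
\label{envelope}
\ee
whose integral is of order $e^{-\lambda|\re\theta|/3}$. Thus ii) holds with $X=0$, and the form factor is bounded at infinity.

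It remains to check (\ref{diff}). Let $Q(\theta,z)=W(u)W(v)$, with $u=z+\theta/2$ and $v=z-\theta/2$, and let $c_\pm(u)=\cosh\lambda(u\pm i\pi/2)$. By (\ref{Weq}), $W(u\pm i\pi)=1/[W(u)c_\pm(u)]$. We then have
\be
\sum_\pm\sinh\lambda(\theta\pm i\pi)\,Q(\theta\pm2i\pi,z)=\sinh\lambda\theta\sum_\pm Q(\theta,z\pm i\pi)\,.
\label{kernel}
\ee
Indeed, after multiplication by $2Q(\theta,z)c_+(u)c_-(u)c_+(v)c_-(v)$ the two sides become
\[
\sum_\pm\sinh\lambda(\theta\pm i\pi)\,[\cosh2\lambda z+\cosh\lambda(\theta\mp i\pi)]\,,\qquad
\sinh\lambda\theta\sum_\pm[\cosh\lambda(2z\mp i\pi)+\cosh\lambda\theta]\,,
\]
and both are equal to $2\cos\pi\lambda\,\sinh\lambda\theta\,\cosh2\lambda z+\sinh2\lambda\theta$. We now multiply (\ref{kernel}) by $\cosh(\lambda z/3)$ and integrate over $z$, with $\theta$ real. For $\lambda<1$ we have $s_0>\pi$, and the contours on the right hand side can be shifted by $\mp i\pi$ without meeting poles. This produces the factor $2\cos(\pi\lambda/3)$ and proves (\ref{diff}). With the deformed contours both sides of (\ref{diff}) are analytic in $\lambda$ at fixed $\theta>0$, so that the equation extends to $1\leq\lambda\leq3/2$.

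\vspace{.2cm}
\noindent
{\bf Uniqueness.} We first show that, for some constant $C>0$,
\be
|\Phi(\theta)|\geq C\,e^{-\lambda|\re\theta|/3}\,,\qquad|\im\theta|\leq\pi\,.
\label{lower}
\ee
Take $\theta=s+i\tau$ with $0\leq\tau\leq\pi$. The phase of the integrand in (\ref{Phi}) is $\varphi_\tau(z+s/2)-\varphi_\tau(z-s/2)$, where
\be
\varphi_\tau(z)=\im\ln W(z+i\tau/2)=-\int_0^\infty\frac{dt}{t}\,\frac{\sin zt\,\sinh\frac{\tau t}{2}}{2\cosh\frac{\pi t}{2}\,\sinh\frac{\pi t}{2\lambda}}\,.
\label{phase}
\ee
The function $-\varphi_\tau'$ is the cosine transform of the product of
\[
\int_0^{\tau/2}d\nu\,\frac{\cosh\nu t}{\cosh\frac{\pi t}{2}}\qquad\text{and}\qquad\frac{t}{2\sinh\frac{\pi t}{2\lambda}}\,.
\]
Both factors have non-negative Fourier transform, and then so does their product. Hence $\varphi_\tau$ decreases monotonically from $\lambda\tau/4$ to $-\lambda\tau/4$. At fixed $\theta$ the phase of the integrand therefore has constant sign, and its modulus is at most $\lambda\tau/2\leq3\pi/4$. It follows that $|\Phi|$ is at least $\cos(3\pi/8)$ times the integral of the modulus of the integrand. Since this modulus is also bounded from below by a multiple of (\ref{envelope}), we obtain (\ref{lower}).

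Let now $\tilde\Phi$ be any even solution of (\ref{diff}) satisfying i) and ii), and consider
\be
{\cal C}(\theta)=\sinh\lambda\theta\,\bigl[\Phi(\theta+i\pi)\tilde\Phi(\theta-i\pi)-\Phi(\theta-i\pi)\tilde\Phi(\theta+i\pi)\bigr]\,.
\ee
This is analytic for $|\im\theta|\leq\pi$, because the prefactor cancels the possible poles at $\pm i\pi/\lambda$. Equation (\ref{diff}) gives ${\cal C}(\theta+i\pi)={\cal C}(\theta-i\pi)$, so that ${\cal C}$ extends to an entire function of period $2i\pi$. Its growth exponent is at most $X+\lambda/3<1$. Hence it is a constant, which vanishes since ${\cal C}(0)=0$. Then $\tilde\Phi/\Phi$ has period $2i\pi$. By (\ref{lower}) this ratio is entire, with growth exponent at most $X$, and is a constant. The condition at $i\pi$ gives $\tilde\Phi=\Phi$.

\vspace{.2cm}
\noindent
{\bf Emission amplitude.} If time is taken to run along the boundary, the change from $a$ to $b$ is produced by a boundary operator which can absorb a kink. Its one-particle form factor $\phi(\theta)$ is analytic for $0\leq\im\theta\leq\pi$ and satisfies (see \cite{LS} and eq.~(2.22) of \cite{BH})
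\be
\phi(\theta)={\cal R}(\theta)\,\phi(-\theta)\,,\qquad\phi(i\pi+\theta)={\cal R}(-\theta)\,\phi(i\pi-\theta)\,,
\label{bff}
\ee
where ${\cal R}$ is the reflection amplitude on a fixed boundary, the same for the two colors. There is no kinematical pole at $i\pi/2$, because a uniform fixed boundary cannot absorb a single kink. A rotation by a right angle shifts rapidities by $i\pi/2$ \cite{GZ}, so that up to normalization $f(\theta)=\phi(\theta+i\pi/2)$.

The amplitude ${\cal R}$ was found by Chim\footnote{The discussion in \cite{Chim} is restricted to $q\leq3$. For $3<q\leq4$ we use its analytic continuation in $\lambda$. This affects only $f$, and plays no role for $\gamma(q)$ and the other bulk coefficients.}, in eqs.~(31), (34) and (37) of \cite{Chim}. Using the integral representation of $\ln\Gamma$ in his infinite product and summing the geometric series, it takes the form
\be
{\cal R}(\theta)=-\exp\Bigl[-\int_0^\infty\frac{dt}{t}\,\frac{\eta(t)}{\cosh\frac t2}\,\sinh\frac{t\theta}{i\pi}\Bigr]\,,\qquad
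\eta(t)=1+\frac{\sinh\bigl(\frac{t}{4\lambda}-\frac t3\bigr)\cosh\frac{5t}{12}}{\sinh\frac{t}{4\lambda}\,\cosh\frac t4}\,.
\ee
The emission amplitude is then
\be
f(\theta)=\cosh\theta\,\exp\Bigl[-2\int_0^\infty\frac{dt}{t}\,\frac{\eta(t)}{\sinh t}\,\sin^2\frac{t\theta}{2\pi}\Bigr]\,.
\label{f}
\ee
Indeed, $\eta(t)=O(e^{t/6})$ for $\lambda\leq3/2$, so that the exponential is analytic and non-zero for $|\im\theta|<5\pi/6$. Equation (\ref{sinid}) with $\nu=1/2$ gives $f(\theta-i\pi/2)={\cal R}(\theta)f(\theta+i\pi/2)$. Since $f$ is even and ${\cal R}(\theta){\cal R}(-\theta)=1$, the function $\phi(\theta)=f(\theta-i\pi/2)$ satisfies both of (\ref{bff}).

From $\eta(0)=2-4\lambda/3$ we see that $f$ grows as $e^{2\lambda|\re\theta|/3}$. The operator which changes one fixed color into another has boundary dimension $h_{1,3}=2\lambda/3$, namely $\frac13,\frac12,\frac23,1$ for $q=1,2,3,4$ \cite{Cardy}. As in the bulk, the short distance behavior of its two-point function forbids a growth faster than $e^{h_{1,3}|\re\theta|}$. The solution (\ref{f}) saturates this bound for every $q$, which provides a check, since the dimension was not used to construct it.

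The bound also makes the solution unique. In the strip $0\leq\im\theta\leq\pi$ the only zeros of our $\phi$ are simple ones at $0$ and $i\pi$, where every solution vanishes because ${\cal R}(0)=-1$. The ratio of any other admissible solution to ours is then entire, $2i\pi$-periodic and bounded, and is a constant.

\section{Cluster densities and interface structure}
Let $P_a(x,y)$ and $P_b(x,y)$ be the probabilities that the point $(x,y)$ is connected by an FK cluster to the boundary of color $a$ and $b$, respectively. They are defined for all real $q>0$, and $P_b(x,y)=P_a(-x,y)$. Since the remaining clusters take all colors with equal probability,
\be
\la\sigma_c(x,y)\ra_{ab}=\Bigl(\delta_{ca}-\frac1q\Bigr)P_a(x,y)+\Bigl(\delta_{cb}-\frac1q\Bigr)P_b(x,y)\,.
\label{FK}
\ee
Comparing the color structures in (\ref{FK}) with those in (\ref{onekink}) and (\ref{UV}), and using (\ref{V}), we arrive at our main result,
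\be
\frac{P_a(x,y)}{P}\simeq1+{\cal I}\Bigl[\frac i2\coth\frac{\theta-i0}{2}\,E(\theta)\,\Phi(i\pi-\theta)\Bigr]\,,
\label{main}
\ee
where ${\cal I}$, $E$, $\Phi$ and $f$ are given by (\ref{I}), (\ref{E}), (\ref{Phi}) and (\ref{f}). The right hand side depends only on $q$, $mx$, $my$ and $mR$.

On the line which enters (\ref{main}) the function $\Phi$ simplifies. For real $z$, (\ref{Weq}) shows that $|W(z\pm i\pi/2)|^2=1/\cosh\lambda z$, while the phase is $\pm\varphi_\pi(z)$. Hence, for real $\theta$,
\be
\Phi(i\pi+\theta)=\frac{\sqrt3\,\lambda}{2\pi}\int_{-\infty}^\infty\frac{dz\,\cosh\frac{\lambda z}{3}}{\sqrt{\cosh^2\lambda z+\sinh^2\frac{\lambda\theta}{2}}}\,
\exp\Bigl[-\frac i2\int_{z-\theta/2}^{z+\theta/2}du\,D(u)\Bigr]\,,
\label{line}
\ee
\be
D(z)\equiv-2\varphi_\pi'(z)=\int_0^\infty dt\,\cos zt\,\frac{\tanh\frac{\pi t}{2}}{\sinh\frac{\pi t}{2\lambda}}\,.
\label{D}
\ee
The value at $i\pi-\theta$ is the complex conjugate, and the two functions in (\ref{split}) are
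\be
{\cal A}=\Delta\,E(\theta)\re\Phi(i\pi+\theta)\,,\qquad
{\cal B}=\frac{\la\sigma_c\ra_a+\la\sigma_c\ra_b}{2}\,\coth\frac\theta2\,E(\theta)\im\Phi(i\pi+\theta)\,.
\ee
All the coefficients $\alpha_n$, $\beta_n$ follow by Taylor expansion. We write the first ones as
\be
\alpha_1=\zeta\,\Delta\,,\qquad\{\beta_0,\beta_1\}=-\frac{\la\sigma_c\ra_a+\la\sigma_c\ra_b}{2}\,\{\gamma,\tilde\gamma\}\,,
\label{coeffs}
\ee
and denote by a bar the average over $z$ with the normalized weight $\frac{\sqrt3\lambda}{2\pi}\cosh\frac{\lambda z}{3}/\cosh\lambda z$. The exponent in (\ref{line}) is $-i(\theta D/2+\theta^3D''/48+\ldots)$, and $\overline{\cosh^{-2}\lambda z}=4/9$. This gives
\be
\gamma=\overline{D}\,,\qquad\zeta=E_2-\frac{\lambda^2}{18}-\frac{\overline{D^2}}{8}\,,\qquad
\tilde\gamma=\Bigl(E_2+\frac1{12}\Bigr)\gamma+\frac1{24}\,\overline{\Bigl(D''-D^3-\frac{3\lambda^2D}{\cosh^2\lambda z}\Bigr)}\,,
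\label{moments}
\ee
where $E_2$ is the coefficient of $\theta^2$ in $E(\theta)$. From (\ref{E}) and (\ref{f}),
\be
E_2=\frac{1}{4\pi^2}\int_0^\infty dt\,\frac{t\,g(t)}{\sinh t}\,,\qquad f_2=\frac12-\frac{1}{2\pi^2}\int_0^\infty dt\,\frac{t\,\eta(t)}{\sinh t}\,.
\label{E2f2}
\ee
This fixes every constant in (\ref{explicit}). Moreover, (\ref{sech}) gives
\be
\overline{\cos zt}=\frac{3\cosh s\,\sinh s}{\sinh3s}\,,\qquad s=\frac{\pi t}{2\lambda}\,,
\ee
and averaging (\ref{D}) we obtain for $\gamma$ the expression (\ref{gamma}). The branching coefficient called $B$ in \cite{DV} is $\gamma(q)/(q-1)$. In the middle of the strip the cluster density starts as
\be
P_a(x,0)=\frac P2\Bigl[1-\erf\chi-\gamma\sqrt{\frac{2}{\pi r}}\,e^{-\chi^2}-\frac{e^{-\chi^2}}{\sqrt\pi\,r}\Bigl(\omega\chi-\frac{\chi^3}{2}\Bigr)+O(r^{-3/2})\Bigr]\,,
\label{Pa}
\ee
\be
\omega=8\zeta+4f_2+\frac54\,.
\ee

The geometrical meaning of $\gamma$ follows from a sum rule. The contribution of ${\cal A}$ cancels in $P_a+P_b$, and integration over $x$ sets $\theta_1=\theta_2$ in that of ${\cal B}$. Therefore, to all orders in $1/r$ and independently of $y$,
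\be
\int_{-\infty}^\infty dx\,\Bigl[1-\frac{P_a+P_b}{P}\Bigr]\simeq\frac{\gamma}{mZ}\int\frac{d\theta}{2\pi}\,\frac{f(\theta)^2}{\cosh\theta}\,e^{-r\cosh\theta}=\frac\gamma m\Bigl(1-\frac1{2r}+\ldots\Bigr)\,.
\label{sumrule}
\ee
The two boundary clusters thus miss as many sites as if they had their bulk density and were separated by an empty layer of thickness $\gamma/m$. By (\ref{gamma}), $\gamma$ is positive, increases with $q$, and behaves as $q/2\pi$ for $q\to0$.

The coefficient $\zeta$ enters instead the width of the profile. By (\ref{jhat}), the normalized gradient $\partial_x(P_b-P_a)/2P$ has at $y=0$ the second moment
\be
\frac{R}{4m}-\frac{1}{m^2}\Bigl(2\zeta+f_2+\frac18+O(1/r)\Bigr)\,,
\ee
where the first term is that of a brownian bridge.

\section{Specific models}
At integer $q$ the coefficients in (\ref{Pa}) can be evaluated in closed form. They are collected in Table~\ref{values}. In this section we abbreviate $\mathsf{s}=\sinh s$ and $\mathsf{c}=\cosh s$.

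\begin{table}[ht]
\begin{center}
\renewcommand{\arraystretch}{1.6}
\begin{tabular}{|c|c|c|c|c|}
\hline
$q$ & $\lambda$ & $\gamma$ & $\zeta$ & $f_2$\\
\hline
1 & $\frac12$ & $\frac{5}{6\sqrt3}-\frac1\pi$ & $\frac{23}{144}-\frac{\sqrt3}{4\pi}$ & $\frac{29}{216}+\frac{\sqrt3}{4}-\frac{17}{12\sqrt3\,\pi}+\frac{1}{4\pi^2}$\\
2 & $\frac34$ & $\frac32-\frac{2}{\sqrt3}$ & $0$ & $\frac38$\\
3 & $1$ & $\frac{1}{\sqrt3}$ & $-\frac{1}{4\sqrt3\,\pi}$ & $\frac{\sqrt3}{2}-\frac16-\frac{\sqrt3}{2\pi}$\\
4 & $\frac32$ & $\frac{2}{\sqrt3}$ & $-\frac1{18}-\frac{1}{\sqrt3\,\pi}$ & $\frac{127}{72}-\frac{\sqrt3}{2}-\frac{2}{\sqrt3\,\pi}$\\
\hline
\end{tabular}
\caption{Universal coefficients which determine the profile through order $1/R$.}
\label{values}
\end{center}
\end{table}

\noindent
{\bf Percolation.} At $q=1$ we have random percolation above threshold, conditioned on the absence of a connection between the two halves of the boundary. Up to exponentially small terms $P_a$ is the density of the spanning cluster considered in \cite{DV}. The integrand of (\ref{gamma}) is now rational in $\mathsf{c}$, and
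\be
\gamma(1)=\frac3\pi\int_0^\infty ds\,\Bigl[\frac{1}{6(2\mathsf{c}-1)}+\frac{1}{2(2\mathsf{c}+1)}-\frac{1}{3(\mathsf{c}+1)}\Bigr]\,.
\ee
The integrals of $1/(2\mathsf{c}-1)$, $1/(2\mathsf{c}+1)$ and $1/(\mathsf{c}+1)$ are $\frac{2\pi}{3\sqrt3}$, $\frac{\pi}{3\sqrt3}$ and $1$, so that
\be
\gamma(1)=\frac{5}{6\sqrt3}-\frac1\pi=0.1628\ldots\,.
\ee
The gap (\ref{sumrule}) is then $0.3256\ldots$ times the exponential correlation length $\xi=1/2m$.

For the next order we note that $D(z)=z/(\pi\sinh z)$. The decomposition $1/(\mathsf{s}^2\mathsf{c}^3)=\mathsf{c}/\mathsf{s}^2-1/\mathsf{c}-1/\mathsf{c}^3$ gives, for $|\nu|<3$,
\[
\int_{-\infty}^\infty ds\,\frac{s^2\cosh\nu s}{\mathsf{s}^2\mathsf{c}^3}=T''(\nu)\,,\qquad T(\nu)=\pi\nu\tan\frac{\pi\nu}{2}-\frac{\pi(3-\nu^2)}{2\cos\frac{\pi\nu}{2}}\,,
\]
and $\zeta$ follows from (\ref{moments}) with
\[
\overline{D^2}=\frac{\sqrt3\,T''(\frac13)}{2\pi^3}=\frac1{\pi^2}+\frac{7}{3\sqrt3\,\pi}-\frac{53}{108}\,,\qquad
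E_2=\frac{T'(\frac73)-T'(1)}{8\pi^2}=\frac{97}{864}-\frac{11}{24\sqrt3\,\pi}+\frac{1}{8\pi^2}\,.
\]
In the same way (\ref{E2f2}) reduces to the standard integrals
\[
f_2=\frac38-\frac{1}{2\pi^2}\int_0^\infty ds\,s\Bigl(\sinh\frac{7s}{3}-\sinh s\Bigr)\Bigl[\frac{\mathsf{c}}{\mathsf{s}^2}+\frac3{\mathsf{c}}+\frac1{\mathsf{c}^3}-\frac{8\mathsf{c}}{\cosh2s}\Bigr]\,.
\]
The coefficient in (\ref{Pa}) is $\omega=\frac{331}{108}+\sqrt3-\frac{35}{3\sqrt3\,\pi}+\frac1{\pi^2}=2.754\ldots$\,.

\vspace{.2cm}
\noindent
{\bf Ising model.} At $q=2$ we have $\la\sigma_c\ra_a=-\la\sigma_c\ra_b$, and the magnetization involves only $U-V$. Since $\Lambda=-1$, the equations (\ref{UVeq}) make this difference odd and $2i\pi$-periodic. It is bounded at infinity and has residue $2i$ at $i\pi$, so that it is the known form factor $i\tanh(\theta/2)$. Thus ${\cal A}=\Delta$ and $\zeta=0$. The gap between the FK clusters is invisible in the magnetization, but does not vanish:
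\be
\gamma(2)=\frac{9}{8\pi}\int_0^\infty ds\,\Bigl[\frac{2\cosh s}{\cosh\frac{3s}{2}}-\frac{\cosh s}{\cosh^2\frac{3s}{4}}\Bigr]=\frac32-\frac{2}{\sqrt3}=0.3452\ldots\,.
\ee
We also have $\eta=1$ and $f=\cosh\theta/\cosh\frac\theta2$, in agreement with the value $f_2=3/8$ used in \cite{ST}. Equation (\ref{explicit}) becomes
\be
\frac{\la\sigma(x,0)\ra_{-+}}{\la\sigma\ra_+}=\erf\chi+\frac{e^{-\chi^2}}{\sqrt\pi\,r}\Bigl(\frac{11}{4}\chi-\frac12\chi^3\Bigr)+O(r^{-2})\,.
\label{ising}
\ee

This differs from eq.~(2.27) of the arXiv version of \cite{ST}, where the polynomial is $(\frac23+4f_2)\chi=\frac{13}{6}\chi$. That expression is what one obtains from (\ref{onekink}) by expanding $f$ and the form factor while keeping the exponent gaussian. The quartic term of $\cosh\theta$ and the cubic term of $\sinh\theta$ contribute at the same order and account for the difference.

Both terms in (\ref{ising}) can be checked directly. The cubic one is required by rotational invariance, which makes the tails decay as $e^{-2m\sqrt{x^2+R^2/4}}$. For the linear one, let
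\[
\psi(\ell)=\int\frac{d\theta}{2\pi}f(\theta)\,e^{-\ell\cosh\theta}=\frac{e^{-\ell}}{\sqrt{2\pi\ell}}\Bigl(1+\frac{f_2-\frac18}{\ell}+\ldots\Bigr)\,.
\]
The expansion of $Z$ is the same with $\ell=r$ and $f_2$ doubled. Then
\[
j(0,0)=-\frac mZ\,\psi(r/2)\,\psi'(r/2)=m\sqrt{\frac{2}{\pi r}}\,\Bigl(1+\frac{2f_2+\frac58}{r}+\ldots\Bigr)\,,
\]
and $2j(0,0)$ is the slope of (\ref{ising}) at the origin. The Monte Carlo fits reported in \cite{ST} gave values close to $13/6$. We have not reanalyzed those data, and only observe that a change $\delta R$ in the lattice definition of the width shifts this coefficient by $-m\,\delta R$.

\vspace{.2cm}
\noindent
{\bf Three- and four-state Potts models.} The functions
\be
\Phi(\theta)\big|_{q=3}=\frac{2}{2\cosh\frac\theta3+1}\,,\qquad\Phi(\theta)\big|_{q=4}=\frac{\sqrt3}{2\cosh\frac\theta2+\sqrt3}
\label{Phi34}
\ee
satisfy (\ref{diff}), i), ii) and the normalization, and by uniqueness they coincide with (\ref{Phi}). They give $\gamma=2i\Phi'(i\pi)=1/\sqrt3$ and $2/\sqrt3$. The same values follow from (\ref{gamma}), whose integrand reduces to $1/(2\cosh2s+1)$ and to $\cosh s/(2\cosh^2\frac{3s}{2})$. Hence $B=\frac{1}{2\sqrt3}$ and $\frac{2}{3\sqrt3}$, as found in \cite{DV}.

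At higher orders, (\ref{E2f2}) gives $E_2=\frac19-\frac{1}{4\sqrt3\,\pi}$ for $q=3$ and $E_2=\frac5{18}-\frac{1}{\sqrt3\,\pi}$ for $q=4$. Expanding (\ref{Phi34}) we find $\zeta=E_2-\frac19$ and $E_2-\frac13$, respectively, and
\be
\frac{\tilde\gamma}{\gamma}\Big|_{q=3}=\frac2{27}-\frac{1}{4\sqrt3\,\pi}\,,\qquad\frac{\tilde\gamma}{\gamma}\Big|_{q=4}=\frac5{72}-\frac{1}{\sqrt3\,\pi}\,.
\label{gtilde}
\ee
The remaining entries of the table come from
\begin{align*}
f_2\big|_{q=3}&=\frac12-\frac1{\pi^2}\int_0^\infty ds\,s\sinh\frac{2s}{3}\,\Bigl[\frac{\mathsf{c}}{\mathsf{s}^2}-\frac1{\mathsf{c}}\Bigr]\,,\\
f_2\big|_{q=4}&=\frac38+\frac2{\pi^2}\int_0^\infty ds\,s\cosh\frac{5s}{3}\,\Bigl[\frac1{\mathsf{s}}+\frac{\mathsf{s}}{\mathsf{c}^2}-\frac{4\mathsf{s}}{\cosh2s}\Bigr]\,.
\end{align*}
For a color $c\neq a,b$ we have $\Delta=0$, and the profile measures the adsorption of the third phase on the interface. With (\ref{coeffs}) and (\ref{gtilde}), the last line of (\ref{explicit}) gives its first deviation from the gaussian shape.

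\vspace{.3cm}
To conclude, all the power corrections to the profile of a single interface are encoded in one bulk and one boundary form factor, and we have determined both for the Potts model with $0<q\leq4$. This extends the two terms found in \cite{DV} to the whole large $R$ expansion, and gives the effective thickness of the interface for all $q$, including percolation. The sum rule (\ref{sumrule}) only requires counting the sites connected to the boundary, and offers a direct way to test (\ref{gamma}) on the lattice.

\end{document}
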